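\documentclass[a4paper]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[round]{natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mechanism}[theorem]{Transition Mechanism}
\numberwithin{equation}{section}

\title{The price of dimension independence:\\ convex sampling in linear spaces and on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

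\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We ask how many likelihood evaluations are needed to sample a posterior if the cost may depend on the evidence $Z$ but not on the dimension $d$. Rejection sampling needs order $1/Z$. We prove that, for a Gaussian prior on a linear space, no gradient-free algorithm does better in the worst case, even if the likelihood is log-concave with known mode. The bound holds once $\log d$ is of order $\log^3(1/Z)$. It covers sampling, evidence estimation and the spectral gap of every gradient-free Markov kernel. On the sphere, with an angular central Gaussian prior, the answer is exponentially smaller. For geodesically convex constraints we construct a Markov chain with spectral gap at least $1/2$ whose steps cost a polynomial in $\log(1/Z)$. Geodesically unimodal likelihoods can be sampled and normalised at such a cost without a starting point. Consequently, replacing the Gaussian prior by a Cauchy prior reduces the dimension-independent complexity of log-concave likelihoods from $1/Z$ to a polynomial in $\log(1/Z)$.

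\smallskip
\noindent\textbf{Keywords.} Markov chain Monte Carlo $\bullet$ dimension independence $\bullet$ directional statistics $\bullet$ log-concave sampling $\bullet$ query complexity

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 60J22 $\bullet$ 62H11 $\bullet$ 65C40 $\bullet$ 68Q17

\section{Introduction}

The preconditioned Crank--Nicolson (pCN) algorithm \citep{Cotter} and the elliptical slice sampler (ESS) \citep{Murray} use only draws from a Gaussian prior and values of the likelihood $\e^{-\Phi}$. Their appeal is that their efficiency need not decay when the discretisation is refined. \citet{Lie} carried both methods to the sphere with an angular central Gaussian (ACG) prior. For the reprojected pCN algorithm they proved a spectral gap of order at least $\exp(-4(\sup\Phi-\inf\Phi))$ in every dimension.

A bound of this kind is exponentially small for informative data, and it says nothing about hard constraints such as noise-free classification. A natural measure of informativeness is $\log(1/Z)$, where $Z$ is the prior mean of a likelihood bounded by one. Plain rejection sampling is dimension-independent and costs $1/Z$. For convex $\Phi$, random walk methods cost a polynomial in $\log(1/Z)$, but also a polynomial in $d$.

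This paper asks whether a gradient-free method can be \emph{both} independent of $d$ \emph{and} polynomial in $\log(1/Z)$, assuming convexity but no Lipschitz or smoothness bound. The answer is no in linear spaces and yes on the sphere.

\subsection{Contribution}

Let $p$ be a lower bound for the evidence. We prove the following.
\begin{enumerate}[label=(\arabic*)]
\item \emph{In linear spaces rejection sampling is optimal} (Theorem~\ref{thm:lower}). For a Gaussian prior and convex $\Phi$, every gradient-free algorithm needs order $1/p$ evaluations in the worst case to sample even one coordinate of the posterior, or to estimate the evidence. Every gradient-free kernel with $n$ evaluations per step has worst-case spectral gap $O(np)$. It suffices that $\log d$ be of order $\log^3(1/p)$, so a cost polynomial in $\log(1/p)$ and $\log d$ is impossible too.
\item \emph{On the sphere there is a chain with a universal spectral gap} (Theorems~\ref{thm:gap} and~\ref{thm:cost}). For an ACG prior restricted to any geodesically convex set of mass at least $p$, resampling on a random great subsphere of dimension $O(\log^2(\e/p))$ has spectral gap at least $1/2$. Steps can be simulated with a number of membership queries that is polynomial in $\log(1/p)$ and independent of $d$.
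\item \emph{Unimodal likelihoods on the sphere are tractable from scratch} (Theorem~\ref{thm:unimodal}). Sampling and evidence estimation to accuracy $\varepsilon$ cost $\poly(\log(1/p),1/\varepsilon)$ evaluations. In particular, all the likelihoods in (1) become tractable once the Gaussian prior is divided by an independent scalar normal variable (Corollary~\ref{cor:cauchy}).
\end{enumerate}
Thus scale invariance, which motivates inference on the sphere in \citet{Lie}, also changes the complexity of the problem exponentially.

\subsection{Outline}

Sections~\ref{sec:related} and~\ref{sec:notation} discuss earlier work and fix notation. Section~\ref{sec:linear} proves the lower bound. Section~\ref{sec:sphere} constructs and analyses the samplers on the sphere, and Section~\ref{sec:closing} states what remains open. The appendices collect Gaussian tail estimates and the facts about convex bodies that we use.

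\subsection{Overview of related work}\label{sec:related}

Dimension-independent spectral gaps for pCN were proved by \citet{Hairer} under growth and Lipschitz-type conditions, and by \citet{Andrieu} for smooth convex potentials. Query bounds in terms of a Lipschitz constant appear in \citet{Gopi} and, without convexity, in the recent preprint \citetalias{Tilting}. Our lower bound shows that convexity cannot replace such regularity parameters. Bounds for general convex problems, such as those of \citet{LVb}, \citet{Cousins} and \citet{Kook}, are polynomial in $d$. Subset simulation \citep{Au,Gessner} is widely used to compute small Gaussian probabilities in high dimension. Our lower bound applies to all of its black-box variants.

The closest lower bound in spirit is due to \citet{Mathe}. They show that simple Monte Carlo is optimal for densities with bounded ratio, and that log-concavity allows the Metropolis algorithm to do better at a price polynomial in $d$. Their hard instances are not log-concave. For log-concave targets, \citet{Chewi} and \citet{Vempala} prove lower bounds in terms of dimension and conditioning. The latter gives a nearly quadratic bound in $d$ for membership queries. We know of no earlier lower bound for convex potentials that is superpolynomial in $\log(1/Z)$.

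Each layer of our hard instance is a Poisson version of the random polytope of \citet{Nazarov}, which \citet{Chen} used for lower bounds in convexity testing. Hiding an instance by rotation invariance is a standard device in oracle complexity. The hierarchy of weighted scales and the packing recursion that analyses it are the new ingredients.

On the sphere we use an idea of \citet{Klartag}: by hypercontractivity, a random subspace reproduces the measure of a set that is not too small. Lemma~\ref{lem:radon} is a Gaussian version of their argument. Our chain belongs to the general hit-and-run family \citep{Andersen}, and we pass to the sphere by the reprojection of \citet{Lie}. \citet{Senn} extend the ESS in a different way, by drawing several proposals at once. Our initialisation is nested sampling \citep{Skilling}; compare \citet{Bertsimas}.

\subsection{Preliminaries and notation}\label{sec:notation}

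We write $\gamma_d$ for the standard Gaussian measure on $\R^d$, $\sigma$ for the uniform probability measure on a unit sphere, and $\Pi(x)=\hat x=x/\|x\|$. The measure $\mathrm{ACG}(C)$ is the image of $\mathrm N(0,C)$ under $\Pi$, where $C$ is positive definite. The letters $c,c_1,c_2$ denote universal constants, and $\poly$ denotes a universal polynomial.

A linear change of variables preserves convex functions, convex cones and numbers of evaluations. We therefore take $C=I$ in all proofs; no bound depends on $C$.

For a $\nu$-invariant kernel $P$, let $\gap_\nu(P)$ be one minus the norm of $P$ on the centred functions in $L^2(\nu)$. If $(X,X')$ is one step of the stationary chain, then
\begin{equation}\label{eq:dirichlet}
\gap_\nu(P)\Var_\nu(f)\le\tfrac12\E\,(f(X)-f(X'))^2 .
\end{equation}

An \emph{algorithm} knows $d$, the prior and $p$. It may be randomised and adaptive, and it learns about $\Phi$ only through exact values at points of its choice. Its decision rules are measurable. In the lower bounds it has unlimited computing power.

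\section{MCMC in linear spaces}\label{sec:linear}

Let $\mathcal F(d,p)$ be the class of convex functions $\Phi\colon\R^d\to[0,\infty)$ with $\Phi(0)=0$ and
\[
Z_\Phi:=\int\e^{-\Phi}\,\rd\gamma_d\ge p .
\]
The posterior is $\nu_\Phi:=Z_\Phi^{-1}\e^{-\Phi}\gamma_d$. With $O(1/p)$ evaluations, rejection sampling draws from $\nu_\Phi$ to any fixed accuracy, and simple Monte Carlo estimates $Z_\Phi$ to any fixed relative accuracy. Both are optimal.

\begin{theorem}\label{thm:lower}
There are universal constants $p_0,c_1,c_2>0$ such that the following hold whenever $p\le p_0$ and $\log d\ge c_1\log^3(1/p)$.
\begin{enumerate}[label=(\alph*)]
\item Suppose an algorithm makes at most $10^{-3}/p$ evaluations and returns a point. Then for some $\Phi\in\mathcal F(d,p)$ the law of the first coordinate of this point is at total variation distance at least $0.4$ from the first marginal of $\nu_\Phi$.
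\item Suppose an algorithm makes at most $10^{-3}/p$ evaluations and returns a number $\hat Z$. Then for some $\Phi\in\mathcal F(d,p)$ we have $\Prob(\hat Z/Z_\Phi\notin[3/4,4/3])\ge0.4$.
\item Suppose an algorithm takes a current state, makes at most $n\ge1$ evaluations and returns a new state. Suppose the resulting kernel $P_\Phi$ is $\nu_\Phi$-invariant for every $\Phi\in\mathcal F(d,p)$. Then $\gap_{\nu_\Phi}(P_\Phi)\le c_2np$ for some $\Phi\in\mathcal F(d,p)$.
\end{enumerate}
The same statements hold for the class of indicator likelihoods $\one_K$, where $K$ is a convex body with $0\in K$ and $\gamma_d(K)\ge p$.
\end{theorem}

The class $\mathcal F(d,p)$ grows as $p$ decreases. So for all large $d$ and all $p\le p_0$, parts (a) and (b) give a lower bound of order $\min\{1/p,\exp(c(\log d)^{1/3})\}$.

The idea of the proof is as follows. Gaussian mass concentrates in a thin shell, and on this shell we exclude random caps at many different angular scales. Smaller caps carry larger weights, so an evaluation reveals essentially only the finest scale at which a constraint is violated. To leave a cap the algorithm must move so far that all finer scales have to be solved again. The cost therefore multiplies across the scales, at the same rate at which the evidence decreases.

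\subsection{A random function on the sphere}

Put $q:=1/p$. Throughout this section $q$ is sufficiently large, and $o(\cdot)$ refers to $q\to\infty$. Define
\begin{gather*}
u:=\log(q/8),\qquad T:=\lceil100u^2\rceil,\qquad\delta:=u/T,\qquad\tau:=2/q,\\
r_j:=q^{5j},\qquad\varepsilon_j:=q^{-3(T-j)}r_T^{-2},\qquad F_0:=\varepsilon_1\tau,\qquad\eta:=F_0p^2/4 .
\end{gather*}
Note that $\delta$ is of order $1/\log q$. Since $\log(1/\eta)=O(\log^3q)$, we can choose $c_1$ so that $D:=d-1\ge q^2/\eta^2$.

Let $Q(r):=\gamma_1((r,\infty))$ and $M_j:=\delta/Q(r_j)$. Let $\mathcal G_1,\dots,\mathcal G_T$ be independent Poisson processes on $\R^D$ with the finite intensity measures $M_j\gamma_D$. We call $j$ the \emph{level}. For a unit vector $a$ set
\[
v_j(a):=\max\Bigl\{0,\ \max_{g\in\mathcal G_j}r_j\bigl(\ip ga-r_j\bigr)\Bigr\},\qquad
F(a):=\max_{1\le j\le T}\varepsilon_jv_j(a).
\]
Thus $v_j(a)=0$ exactly when $\mathcal G_j$ has no point in the half-space $H_j(a):=\{g:\ip ga>r_j\}$. This half-space has intensity $\delta$.

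\begin{lemma}\label{lem:mass}
With probability $1-o(1)$, we have $U:=\sigma(\{F=0\})\ge4p$.
\end{lemma}

\begin{proof}
We have $\E U=\e^{-\delta T}=8p$. For unit vectors $a,a'$,
\[
\Prob\bigl(F(a)=F(a')=0\bigr)=64p^2\exp\Bigl(\sum_jM_j\gamma_D\bigl(H_j(a)\cap H_j(a')\bigr)\Bigr).
\]
If $\|a-a'\|\ge1$, then by \eqref{eq:overlap} the sum is at most $u\e^{-r_1^2/8}=o(1)$. For independent uniform $a,a'$, Chebyshev's inequality gives $\Prob(\|a-a'\|<1)=\Prob(\ip a{a'}>1/2)\le4/D=o(p^2)$. Hence $\Var U=o(p^2)$, and the claim follows.
\end{proof}

Call a unit vector $a$ a \emph{hit} if $F(a)<F_0$. The next result is the core of the lower bound. It says that adaptivity does not help to find a hit, and that one hit does not help to find another.

\begin{proposition}\label{prop:search}
Suppose an algorithm evaluates $F$ at $n\le q$ adaptively chosen unit vectors $a_1,\dots,a_n$. Then, with probability taken over both $F$ and the algorithm,
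\begin{enumerate}[label=(\roman*)]
\item $\Prob(\text{some $a_l$ is a hit})\le9np$;
\item $\Prob(\text{$a_1$ is a hit, and some $a_l$ with $\|a_l-a_1\|>p^2$ is a hit})\le70np^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By conditioning on its internal randomness, we may assume that the algorithm is deterministic.

\emph{Step 1: reduction to dimension $n$.}
Choose orthonormal vectors $e_1,\dots,e_n$ recursively, so that $a_l\in\operatorname{span}\{e_1,\dots,e_l\}$ and $e_l$ is a function of the first $l-1$ answers. Condition on the number of points of each $\mathcal G_j$. The points are then independent standard Gaussian vectors.

The first $l$ answers depend only on the coordinates of the points along $e_1,\dots,e_l$. By induction on $l$, given these coordinates, the projections of the points onto $\{e_1,\dots,e_l\}^\perp$ are independent standard Gaussian vectors of that subspace. Hence the coordinate vectors $z=(\ip g{e_l})_{l\le n}$ form independent Poisson processes on $\R^n$ with intensities $M_j\gamma_n$.

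In these coordinates the algorithm becomes a deterministic algorithm on $\Sph^{n-1}$. It receives the same answers, and the distances between its queries are unchanged. So we may replace $D$ by $n$.

\emph{Step 2: truncation.}
Delete all points $z$ of level $j$ with $\|z\|^2>r_j^2+q^2$. By \eqref{eq:mills} and \eqref{eq:chi}, their expected number is at most
\[
6r_j\,(2\e r_j^2)^{q/2}\,\e^{-q^2/2}\le\e^{-q},
\]
because $\log r_j=O(\log^3q)$. Thus we may work with the truncated Poisson processes, at the price of an error $T\e^{-q}$ in all probabilities. After truncation, $v_j\le r_j(\sqrt{r_j^2+q^2}-r_j)\le q^2$ everywhere.

Put $\Delta_j:=1/(q^2r_j)$ for $0\le j\le T$, so that $\Delta_0=p^2$. We claim that
\begin{equation}\label{eq:lip}
v_j(a)>2\tau\ \text{ and }\ \|a-a'\|\le\Delta_j\quad\Longrightarrow\quad v_j(a')>\tau .
\end{equation}
Indeed, let $z$ attain $v_j(a)$. Then $r_j<\ip za\le2r_j$, and the component of $z$ orthogonal to $a$ has norm at most $q$. Also $\ip a{a'}\ge1-\Delta_j^2/2$, and the component of $a'$ orthogonal to $a$ has norm at most $\Delta_j$. Therefore
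\[
r_j\ip z{a-a'}\le r_j^2\Delta_j^2+r_jq\Delta_j=q^{-4}+q^{-1}\le\tau .
\]

\emph{Step 3: scanning the levels.}
We answer a query $a$ by the following scan. For $j=T,T-1,\dots,1$, reveal all points of level $j$ in $H_j(a)$. This determines $v_j(a)$. Stop as soon as $v_j(a)>\tau$.

The scan determines $F(a)$. Indeed, if it stops at level $j$, then every $i<j$ satisfies
\[
\varepsilon_iv_i(a)\le\varepsilon_{j-1}q^2\le\varepsilon_j\tau<\varepsilon_jv_j(a).
\]
Let $A_j$ be the set of queries whose scan reaches level $j$, that is, $v_i\le\tau$ for all $i>j$. Then $A_0\subseteq A_1\subseteq\dots\subseteq A_T$. The set $A_T$ contains all queries, and $A_0$ contains all hits.

Each half-space inspected is determined by what has been revealed earlier. So at every moment, conditionally on the past, the processes on the unexplored regions are independent Poisson processes with their original intensities.

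\emph{Step 4: fresh queries.}
Put $\rho_j:=q/r_j$. Call a query in $A_j$ \emph{fresh at level $j$} if it is at distance at least $\rho_j$ from all earlier queries in $A_j$. Call a fresh query \emph{deep} if $v_j>2\tau$ there. Let $f_j$ and $f_j'$ be the numbers of fresh and of deep queries at level $j$.

Whether a query $a$ is fresh at level $j$ is known just before its scan inspects that level. Suppose it is. The explored part of level $j$ is a union of at most $n$ half-spaces $H_j(a')$ with $\|a-a'\|\ge\rho_j$. By \eqref{eq:shift}, \eqref{eq:overlap} and Step 2, the unexplored part of $\{z:r_j(\ip za-r_j)>2\tau\}$ has truncated intensity at least
\[
\delta(1-4\tau)-n\delta\e^{-q^2/8}-\e^{-q}\ge\delta-\delta^2 .
\]
So, conditionally on the past, $a$ is deep with probability at least $1-\e^{-(\delta-\delta^2)}\ge\beta:=\delta-2\delta^2$. Summing over the queries gives
\begin{equation}\label{eq:deep}
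\E f_j'\ge\beta\,\E f_j .
\end{equation}

\emph{Step 5: the packing recursion.}
Let $N_j$ be the largest number of queries in $A_j$ with pairwise distances greater than $\Delta_j$. We claim that, for $1\le j\le T$,
\begin{equation}\label{eq:packing}
N_{j-1}\le f_j,\qquad N_j\ge N_{j-1}+f_j' .
\end{equation}

A query in $A_j$ that is not fresh lies within $\rho_j$ of an earlier query in $A_j$. Iterating, every query in $A_j$ lies within $n\rho_j$ of a fresh one. Since $2n\rho_j\le\Delta_{j-1}$, two queries at distance greater than $\Delta_{j-1}$ cannot share this fresh query. This proves the first inequality.

For the second, take a subset of $A_{j-1}$ that realises $N_{j-1}$, and add all queries that are deep at level $j$. The former have mutual distances greater than $\Delta_{j-1}\ge\Delta_j$. The latter have mutual distances at least $\rho_j>\Delta_j$. The former satisfy $v_j\le\tau$ and the latter $v_j>2\tau$, so by \eqref{eq:lip} the two groups are more than $\Delta_j$ apart. This proves \eqref{eq:packing}.

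Combining \eqref{eq:deep} and \eqref{eq:packing} gives $\E N_j\ge(1+\beta)\,\E N_{j-1}$. Now $N_T\le n$, and
\[
\theta:=(1+\beta)^{-T}\le\exp(-\delta T+3\delta^2T)\le8\e^{0.03}p\le8.25p .
\]
A hit implies $N_0\ge1$, which has probability at most $\E N_0\le n\theta$. Adding $T\e^{-q}$ proves (i).

For (ii), note that $a_1$ is fresh at every level that it reaches. So $\Prob(a_1\in A_0)\le(1-\beta)^T\le\theta$. Condition on the scan of $a_1$, on the event $a_1\in A_0$. Step 4 applies to all later queries and gives $\E f_j'\ge\beta\,\E(f_j-1)$ under this conditioning. By \eqref{eq:packing},
\[
\E(N_j-1)\ge(1+\beta)\,\E(N_{j-1}-1).
\]
Here $N_0\ge1$, and the event in (ii) implies $N_0\ge2$. Its unconditional probability is therefore at most $n\theta^2+T\e^{-q}\le70np^2$.
\end{proof}

\subsection{From the random function to convex potentials}

Write points of $\R^d$ as $(y,x)\in\R\times\R^D$, and put $t:=\|x\|/\sqrt D$. For $b\in\{-1,0,1\}$ define
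\begin{align*}
\psi_b(y)&:=\max\{-by,\ 2|y|-2\},\\
G_b(y,x)&:=t-1-\eta+\max\bigl\{tF(\hat x),\ \tfrac14F_0\,\psi_b(y)\bigr\},
\end{align*}
where $tF(\hat x):=0$ at $x=0$. The function $t+tF(\hat x)$ is the maximum of $t$ and the finitely many functions
\[
(1-\varepsilon_jr_j^2)\,t+\varepsilon_jr_j\ip gx/\sqrt D,\qquad g\in\mathcal G_j,\quad1\le j\le T .
\]
These are convex because $\varepsilon_jr_j^2\le1$. Hence $G_b$ is convex, and $G_b(0)<0$. Our hard instances are
\[
K_b:=\{G_b\le0\},\qquad\Phi_b:=\Lambda\max\{G_b,0\}.
\]
By dominated convergence we can fix a deterministic $\Lambda<\infty$ such that, with probability at least $0.999$,
\begin{equation}\label{eq:Lambda}
\int_{\R^d\setminus K_b}\e^{-\Phi_b}\,\rd\gamma_d\le p^2\qquad\text{for all three values of }b .
\end{equation}
Call a realisation \emph{good} if \eqref{eq:Lambda} holds and $U\ge4p$. By Lemma~\ref{lem:mass}, this has probability at least $0.99$. Write $Z_b$ and $\nu_b$ for $Z_{\Phi_b}$ and $\nu_{\Phi_b}$.

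\begin{lemma}\label{lem:instances}
If $x=0$ or $\hat x$ is not a hit, then $\Phi_b(y,x)$ does not depend on $b$. Moreover, for a good realisation:
\begin{enumerate}[label=(\roman*)]
\item $\Phi_b\in\mathcal F(d,p)$ for all three values of $b$;
\item $\nu_b(by\le0)\le4p$ for $b=\pm1$;
\item $Z_0\ge1.9Z_1$;
\item $\nu_0(\hat x\text{ is not a hit})\le3p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|y|\ge2$, then $\psi_b(y)=2|y|-2$ for every $b$. If $|y|<2$, then $F_0\psi_b(y)/4\le F_0/2$. In this case, if $t\ge1/2$ and $F(\hat x)\ge F_0$, the maximum in $G_b$ equals $tF(\hat x)$. If instead $t<1/2$, then $t-1-\eta+F_0\psi_b(y)/4<0$, so the term with $\psi_b$ does not affect $\max\{G_b,0\}$. This proves the first claim.

Let $S:=\{|t-1|\le\eta\}$. Since $|t-1|\le|t^2-1|$, we have $\gamma_d(S^c)\le2/(D\eta^2)\le2p^2$.

The set $K_b$ contains $S\cap\{F(\hat x)=0\}\cap\{by\ge0,\ |y|\le1\}$. Hence $Z_b\ge\gamma_d(K_b)\ge0.34\,(4p-2p^2)\ge p$, which is (i).

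On $K_b\cap S$ the maximum in $G_b$ is at most $2\eta$. There we therefore have $F(\hat x)\le4\eta<F_0$ and $-by\le8\eta/F_0=2p^2$. Together with \eqref{eq:Lambda}, the first of these facts gives (iv). The second gives
\begin{equation}\label{eq:wrongside}
\int_{\{by\le0\}}\e^{-\Phi_b}\,\rd\gamma_d\le2p^2+p^2+p^2=4p^2\qquad(b=\pm1),
\end{equation}
and hence (ii).

Finally, $\Phi_0$ is even in $y$, and it equals $\Phi_1$ for $y\ge0$ because $F\ge0$. So \eqref{eq:wrongside} gives $Z_0\ge2(Z_1-4p^2)\ge2(1-4p)Z_1$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
One evaluation of $\Phi_0$ can be computed from one evaluation of $F$.

(a) and (b). Run the algorithm on $\Phi_{-1}$, $\Phi_0$ and $\Phi_1$ with the same internal randomness. If the run on $\Phi_0$ meets no hit, then the three runs coincide, by Lemma~\ref{lem:instances}. By Proposition~\ref{prop:search}(i), with probability at least $0.98$ the realisation is good and the three outputs are equal.

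In (a), the first coordinate $Y$ of a common output satisfies $bY\le0$ for at least one $b\in\{-1,1\}$. Averaging over the realisations, we find a good one and a sign $b$ for which the run on $\Phi_b$ has $\Prob(bY\le0)\ge0.49$. Comparison with Lemma~\ref{lem:instances}(ii) proves (a).

In (b), a common output cannot be accurate for both $Z_0$ and $Z_1$, because $(4/3)^2<1.9$. The same averaging proves (b).

(c). We may assume $n+2\le q$, since otherwise the bound is trivial. Let $(Y,X)$ be the current state and $(Y',X')$ the next state when the algorithm is run on $\Phi_0$. Let $\mathcal E$ be the event that $\hat X$ and $\hat X'$ are both hits and $\|\hat X-\hat X'\|>p^2$.

First draw $(Y,X)$ from $\gamma_d$, independently of $F$. Regard $\hat X$ as a first query and $\hat X'$ as a last one. By Proposition~\ref{prop:search}(ii), $\mathcal E$ has probability at most $70(n+2)p^2$ on average over $F$. So there is a good realisation for which it has probability at most $140(n+2)p^2$. Fix this realisation.

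Now draw $(Y,X)$ from $\nu_0$. Since $\nu_0\le\gamma_d/p$, we get $\Prob(\mathcal E)\le140(n+2)p$. By invariance and Lemma~\ref{lem:instances}(iv),
\[
\E\|\hat X-\hat X'\|^2\le p^4+4\bigl(6p+140(n+2)p\bigr).
\]
For every unit vector $e$ we have $\E\ip{\hat X}e^2\le1/(pD)\le1/2$, so $\|\E\hat X\|^2\le1/2$. The variances of the coordinates of $\hat X$ therefore sum to at least $1/2$. Summing \eqref{eq:dirichlet} over these coordinates gives $\gap_{\nu_0}(P_{\Phi_0})\le\E\|\hat X-\hat X'\|^2\le c_2np$.

For indicator likelihoods, take $\Lambda=\infty$, so that $\e^{-\Phi_b}=\one_{K_b}$. The proof is unchanged.
\end{proof}

\section{Markov chain Monte Carlo on the sphere}\label{sec:sphere}

Let $\mu_0=\mathrm{ACG}(C)$ on $\Sph^{d-1}$, and let $L\colon\Sph^{d-1}\to[0,1]$ be a measurable likelihood. Put
\[
Z:=\int L\,\rd\mu_0\ge p,\qquad\mu:=Z^{-1}L\mu_0,\qquad m:=\log(\e/p).
\]
Extend $L$ to $\R^d$ by $L(x):=L(\hat x)$ and $L(0):=0$. Let $h:=L/Z$ and $\nu:=h\,\mathrm N(0,C)$. Then $\mu$ is the image of $\nu$ under $\Pi$.

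We use the following lifting from \citet[Section~3.2]{Lie}. If $\bar x\sim\mu$, and $r^2$ is drawn from the Gamma distribution with shape $d/2$ and rate $\frac12\bar x^\top C^{-1}\bar x$, then $r\bar x\sim\nu$.

A \emph{convex constraint} is a likelihood $L=\one_K$, where $K\ne\R^d$ is a non-empty open convex cone. Its trace on the sphere is geodesically convex. The set of level set functions that reproduce given binary labels is an example.

\subsection{The shortcoming of great circles}

The reprojected ESS of \citet{Lie} moves along a random great circle. This is not enough to benefit from convexity.

\begin{proposition}\label{prop:ess}
Let $d\ge3$, $C=I$ and $K=\{|x_1|<\kappa x_2\}$ with $0<\kappa\le1/4$, so that $Z=\arctan(\kappa)/\pi$. Then the reprojected ESS has spectral gap at most $cZ\log(1/Z)$.
\end{proposition}

\begin{proof}
In stationarity, the lifted state $x\sim\nu$ moves to $x\cos\vartheta+w\sin\vartheta$, where $w\sim\gamma_d$. The admissible angles form an interval $I\subset(-\pi,\pi)$ containing $0$. The law of $\vartheta\in I$ depends only on the first two coordinates of $x$ and $w$.

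Every angle in $I$ satisfies $|w_1\sin\vartheta|\le\kappa V$, where $V:=2x_2+|w_2|$. If $\kappa V<|w_1|$, this forces $I\subset(-\pi/2,\pi/2)$. In all cases, $|\vartheta|\le\pi\min\{1,\kappa V/|w_1|\}$. Since $V$ is independent of $w_1$ and $\E V\le4$, Jensen's inequality gives $\E|\vartheta|\le c\kappa\log(1/\kappa)$.

Given $\vartheta$, the sign of the third coordinate changes with probability $|\vartheta|/\pi$. Apply \eqref{eq:dirichlet} to this sign.
\end{proof}

\subsection{The subsphere method}

We replace the great circle by a great subsphere. Let $W$ be a $d\times k$ matrix with independent $\mathrm N(0,C)$ columns, and define
\[
Rg(W):=\int_{\Sph^{k-1}}g(Wb)\,\sigma(\rd b).
\]
For every unit vector $b$, the vector $Wb$ has law $\mathrm N(0,C)$. The following lemma shows that $k$ of order $m^2$ suffices to see the whole posterior.

\begin{lemma}\label{lem:radon}
If $k\ge8m^2$ and $\int f^2\,\rd\nu\le1$, then $\Var\bigl(R(fh)(W)\bigr)\le12m^2/k$.
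\end{lemma}

\begin{proof}
Let $g:=fh$, and let $g=\sum_jg_j$ be its Hermite expansion in $L^2(\gamma_d)$. For unit vectors $b,b'$, the vectors $Wb$ and $Wb'$ are standard Gaussian with correlation $\rho=\ip b{b'}$. By Mehler's formula, $\E\,g(Wb)g(Wb')=\sum_j\rho^j\|g_j\|_2^2$. Let $b,b'$ be independent and uniform. Then $\rho$ is symmetric, and so
\[
\Var(Rg)=\E\varphi(\rho),\qquad\varphi(s):=\sum_{j\ge2,\ j\text{ even}}s^j\|g_j\|_2^2 .
\]
For $s\in[0,1]$, the hypercontractive inequality of \citet{Nelson} states that $\sum_js^j\|g_j\|_2^2\le\|g\|_{1+s}^2$. Since $h\le\e^m$,
\[
\|g\|_{1+s}^{1+s}=\int|f|^{1+s}h^s\,\rd\nu\le\e^{ms}.
\]
Hence $\varphi(s)\le\e^{2ms}$. The function $\varphi(s)/s^2$ is non-decreasing. Treating $|\rho|\le1/m$ and $|\rho|>1/m$ separately, we obtain
\[
\varphi(\rho)\le m^2\rho^2\bigl(\e^2+\e^{2m|\rho|}\bigr).
\]
The even moments of $\rho$ are at most those of $\mathrm N(0,1/k)$. Thus $\E\rho^2\le1/k$, $\E\rho^4\le3/k^2$ and $\E\e^{4m|\rho|}\le2\e^{8m^2/k}\le2\e$. By Cauchy--Schwarz, $\E\varphi(\rho)\le(\e^2+\sqrt{6\e})\,m^2/k\le12m^2/k$.
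\end{proof}

The lemma uses no convexity. In a linear space it leads to a problem on the non-convex set $\Sph^{k-1}$, and the radial fluctuations that a convex relaxation would introduce can change the likelihood drastically. Section~\ref{sec:linear} exploits this sensitivity. On the sphere, $L(Wb)$ does not depend on $\|b\|$. We may therefore replace $\Sph^{k-1}$ by the unit ball $B\subset\R^k$, and convexity survives.

\begin{mechanism}[Subsphere sampler]\label{mech}
Let $L=\one_K$ be a convex constraint and let $k\ge2$. From the current state $\bar x\in K\cap\Sph^{d-1}$, proceed as follows:
\begin{enumerate}[label=(\arabic*)]
\item Lift $\bar x$ to $x=r\bar x$ as described above.
\item Draw independent $w_2,\dots,w_k\sim\mathrm N(0,C)$, and put $W=[x\mid w_2\mid\dots\mid w_k]$.
\item Draw $b$ uniformly from the convex set $D_W:=\{b\in B:Wb\in K\}$, and return $\Pi(Wb)$.
\end{enumerate}
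\end{mechanism}

We denote this kernel by $P_k$. For $k=2$ it draws uniformly from the admissible arc of an ellipse, as the reprojected ESS does.

\subsection{Spectral gap and cost}

\begin{theorem}\label{thm:gap}
For every $d$, every $C$ and every convex constraint with $Z\ge p$, the kernel $P_k$ is $\mu$-reversible and positive semi-definite, and
\[
\gap_\mu(P_k)\ge1-\frac{96m^2}{k-1}.
\]
In particular, $k=\lceil192m^2\rceil+1$ gives a spectral gap of at least $1/2$.
\end{theorem}

\begin{proof}
Identify $f,g\in L^2(\mu)$ with their scale-invariant extensions. Let all columns of $W$ be independent prior draws. By the lifting property,
\[
\ip f{P_kg}_\mu=\E\Bigl[(fh)(We_1)\,\frac{R(gh)(W)}{Rh(W)}\Bigr]=\E\Bigl[\frac{R(fh)\,R(gh)}{Rh}\Bigr],
\]
with $0/0:=0$. For the second equality, note that the law of $W$ and the transform $R$ are unchanged when $W$ is multiplied on the right by an orthogonal matrix. So $e_1$ may be replaced by a uniform unit vector. The last expression is symmetric and positive semi-definite.

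Now let $f$ be centred with norm one. We may assume $k-1\ge96m^2$. We split the expectation for $\ip f{P_kf}_\mu$ according to the size of $Rh$.

Since $\E R(fh)=0$, Lemma~\ref{lem:radon} shows that the event $\{Rh\ge1/4\}$ contributes at most $48m^2/k$.

On the complement, use $R(fh)^2\le Rh\cdot R(f^2h)$ and rotate back to $e_1$. The contribution is at most
\[
\E\bigl[\one_{\{Rh<1/4\}}R(f^2h)\bigr]=\int f(x)^2\,\Prob\bigl(Rh([x\mid W'])<1/4\bigr)\,\nu(\rd x),
\]
where $W'$ has $k-1$ independent prior columns.

Here convexity enters. If $x\in K$, $b_1>0$ and $W'b'\in K$, then $b_1x+W'b'\in K$. By scale invariance we may compute $Rh$ with $(b_1,b')\sim\gamma_k$. This gives $Rh([x\mid W'])\ge\frac12Rh(W')$ for every $x\in K$. By Lemma~\ref{lem:radon} with $f=1$ and Chebyshev's inequality, $\Prob(Rh(W')<1/2)\le48m^2/(k-1)$.

Adding the two contributions proves the theorem.
\end{proof}

Step (3) is a convex sampling problem in dimension $k$. The set $D_W$ can be very thin, but only the logarithm of its thickness enters the cost. We write $\lambda$ for the uniform probability measure on $B$. A point is \emph{$r$-interior} to a set if the set contains the ball of radius $r$ around it.

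\begin{theorem}\label{thm:cost}
Let $L$ be a convex constraint with $Z\ge p$, and let $\varepsilon\in(0,1/2)$. Given an initial state whose law is at most $M\mu$, one can produce a point within total variation distance $\varepsilon$ of $\mu$ using $\poly(m,\log(M/\varepsilon))$ membership queries and prior draws.
\end{theorem}

\begin{proof}
Take $k=\lceil192m^2\rceil+1$ and $N=\lceil\log_2(M/\varepsilon)\rceil$. By Theorem~\ref{thm:gap}, after $N$ exact steps the distance to $\mu$ is at most $2^{-N}\sqrt M\le\varepsilon$. At every step the lifted state has law at most $M\nu\le(M/p)\one_K\gamma_d$.

To simulate step (3), draw $S$ from the density $ks^{k-1}$ on $(0,1)$. Then $Se_1\in D_W$. When $W$ has independent prior columns, rotation invariance allows us to replace $Se_1$ by a uniform point of $B$. So by Lemma~\ref{lem:depth}, the probability that $Se_1$ is not $r$-interior to $D_W$ is at most $Mkr/p$.

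Choose $r=\varepsilon p/(MkN)$, and apply Theorem~\ref{thm:blackbox} from $Se_1$ with accuracy $\varepsilon/N$. Coupling the simulated chain with the exact one gives a total error of at most $3\varepsilon$. The cost is $N\poly(k,\log(1/r),\log(N/\varepsilon))$. Rescaling $\varepsilon$ completes the proof.
\end{proof}

\subsection{Unimodal likelihoods without a starting point}

Let $H\subset\Sph^{d-1}$ be a known open hemisphere. Call a measurable function $\bar\Phi\colon H\to[0,\infty)$ \emph{geodesically unimodal} if
\[
\bar\Phi(\bar z)\le\max\{\bar\Phi(\bar x),\bar\Phi(\bar y)\}
\]
whenever $\bar z$ is interior to the geodesic arc in $H$ from $\bar x$ to $\bar y$, with strict inequality when $\bar\Phi(\bar x)\ne\bar\Phi(\bar y)$. Geodesically convex functions are examples, and so are their strictly increasing transformations.

\begin{theorem}\label{thm:unimodal}
Let $L=\e^{-\bar\Phi}\one_H$, where $\bar\Phi$ is geodesically unimodal and $Z\ge p$. Let $\varepsilon\in(0,1/2)$. There is an algorithm that uses $\poly(m,1/\varepsilon)$ evaluations and prior draws, and returns a point and a number $\hat Z$. The law of the point is within total variation distance $\varepsilon$ of $\mu$, and $\Prob(|\hat Z/Z-1|>\varepsilon)\le\varepsilon$.
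\end{theorem}

\begin{proof}
It suffices to obtain errors $O(\varepsilon)$ for small $\varepsilon$.

\emph{Step 1: reduction to dimension $k$.}
Let $k=\lceil12m^2/\varepsilon^3\rceil$ and draw $W$ with independent prior columns. Put $\ell(b):=L(Wb)$ on $B$, and $z:=\int\ell\,\rd\lambda=Z\cdot Rh(W)$. By Lemma~\ref{lem:radon}, $|z/Z-1|\le\varepsilon$ with probability at least $1-\varepsilon$.

Suppose that $b$ is drawn from $z^{-1}\ell\lambda$. Compare the joint law of $(W,b)$ with the law that has density $h(Wb)$ with respect to the prior of $W$ times $\lambda$. Under the latter, $\Pi(Wb)\sim\mu$. The conditional laws of $b$ given $W$ agree, so the two joint laws are at distance $\frac12\E|Rh-1|\le\varepsilon$.

It remains to sample from $z^{-1}\ell\lambda$ and to estimate $z$, assuming $z\ge p/2$.

Almost surely, $D_0:=\{\ell>0\}$ is a known half-ball. The map $b\mapsto\Pi(Wb)$ sends segments in $D_0$ to geodesic arcs in $H$. Hence $\{\ell\ge t\}$ is convex for every $t>0$. Moreover,
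\begin{equation}\label{eq:plateau}
\lambda(\ell=t)=0\qquad\text{whenever }0<t<\sup\ell .
\end{equation}
Indeed, choose $b^*$ with $\ell(b^*)>t$. By the strict inequality in the definition of unimodality, every ray from $b^*$ contains at most one point with $\ell=t$.

\emph{Step 2: finding a high level with an interior point.}
Put $t_0:=0$ and $J:=\lceil3\log(1/(\varepsilon^2p))\rceil$. For $i=0,\dots,J-1$, draw two independent uniform points from $D_i$. Let $t_{i+1}$ be the smaller of their two values of $\ell$, and let $a_{i+1}$ be the other point, with ties broken arbitrarily. Put $D_{i+1}:=\{\ell\ge t_{i+1}\}$.

We first analyse this procedure with exact draws. For $b$ uniform on $D_i$, the ratio $\lambda(\ell\ge\ell(b))/\lambda(D_i)$ stochastically dominates a uniform variable on $[0,1]$. The ratio $\lambda(\ell>\ell(b))/\lambda(D_i)$ is stochastically dominated by one. We draw three conclusions.

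First, with probability at least $1-\varepsilon$, all the sets satisfy $\lambda(D_i)\ge v:=\frac12(\varepsilon/J)^J$.

Second, put $V_i:=\lambda(\ell>t_i)$. If $V_i>0$, then $\lambda(D_i)=V_i$ by \eqref{eq:plateau} or, for $i=0$, by definition. If $V_i=0$, then $V_{i+1}=0$. The maximum of two independent uniform variables has mean $2/3$, so $\E V_{i+1}\le\frac23\E V_i$. Hence $V_J\le\varepsilon p$ with probability at least $1-\varepsilon$.

Third, condition on either of the two points and apply Lemma~\ref{lem:depth} to its super-level set. This shows that $a_{i+1}$ fails to be $r$-interior to $D_{i+1}$ with conditional probability at most $2kr/\lambda(D_i)$. Take $r:=\varepsilon v/(2kJ)$. Then, with probability at least $1-2\varepsilon$, every $a_i$ is $r$-interior to $D_i$.

Since $\log(1/r)=\poly(m,1/\varepsilon)$, Theorem~\ref{thm:blackbox} simulates each draw to accuracy $\varepsilon/J$ at polynomial cost, starting from $a_i$. The half-ball $D_0$ is sampled directly.

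\emph{Step 3: summing over levels.}
Put $s_j:=t_J(1-\varepsilon)^j$ and $I:=\lceil\varepsilon^{-1}\log(1/(\varepsilon p))\rceil$, so that $s_I\le\varepsilon p$. Define
\[
\tilde\ell:=\sum_{j=0}^{I-1}(s_j-s_{j+1})\,\one_{\{\ell\ge s_j\}} .
\]
Then $(1-\varepsilon)\min\{\ell,t_J\}-\varepsilon p\le\tilde\ell\le\ell$. Also $\int(\ell-t_J)_+\,\rd\lambda\le V_J\le\varepsilon p$, because $\ell\le1$. Therefore
\[
\int|\ell-\tilde\ell|\,\rd\lambda\le\varepsilon z+2\varepsilon p\le5\varepsilon z .
\]
Each set $\{\ell\ge s_j\}$ is convex and contains $D_J$, so $a_J$ is $r$-interior to it. Use Theorem~\ref{thm:blackbox} with accuracy $\varepsilon/I$ to obtain estimates $\hat v_j$ of the $\lambda$-measures of these sets. Return
\[
\hat Z:=\sum_{j=0}^{I-1}(s_j-s_{j+1})\,\hat v_j .
\]
Choose an index $j$ with probability proportional to the $j$th summand, draw $b$ uniformly from $\{\ell\ge s_j\}$ to accuracy $\varepsilon$, and return $\Pi(Wb)$. All errors are $O(\varepsilon)$, and the total cost is $\poly(m,1/\varepsilon)$.
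\end{proof}

We now return to linear spaces. The multivariate Cauchy prior with scale matrix $C$ is the law of $X/|\xi|$, where $X\sim\mathrm N(0,C)$ and $\xi\sim\mathrm N(0,1)$ are independent. It differs from the Gaussian prior by a single random amplitude.

\begin{corollary}\label{cor:cauchy}
Let $\Phi\colon\R^d\to[0,\infty)$ be convex, with evidence at least $p$ under a multivariate Cauchy prior. Then the posterior can be sampled, and its evidence estimated, as in Theorem~\ref{thm:unimodal} with $\poly(\log(\e/p),1/\varepsilon)$ evaluations, for every $d$ and $C$. For $C=I$, this cost bound holds in particular for every $\Phi\in\mathcal F(d,p)$.
\end{corollary}

\begin{proof}
On the unit sphere of $\R\times\R^d$, take the prior $\mathrm{ACG}(\operatorname{diag}(1,C))$ and the hemisphere $H=\{\xi>0\}$. The map $(\xi,x)\mapsto x/\xi$ sends this prior, conditioned on $H$, to the Cauchy prior. It sends geodesic arcs to segments. So $\bar\Phi(\xi,x):=\Phi(x/\xi)$ is geodesically unimodal, and its evidence is half the Cauchy evidence. Apply Theorem~\ref{thm:unimodal}.

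If $\Phi\in\mathcal F(d,p)$, then $\Phi(X/|\xi|)\le\Phi(X)$ whenever $|\xi|\ge1$. Hence its Cauchy evidence is at least $0.3p$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

For convex potentials and a Gaussian prior, the dimension-independent cost of gradient-free sampling is of exact order $1/p$. Any better guarantee for pCN, the ESS, subset simulation or another black-box method must use an assumption beyond convexity and the size of the evidence. Scale invariance is such an assumption, and it brings the cost down to a polynomial in $\log(1/p)$.

Three questions remain. First, Theorem~\ref{thm:lower} concerns function values only. A gradient would reveal the normal vectors of our constraints, and the proof would fail. We do not know whether gradients permit a dimension-independent cost polynomial in $\log(1/p)$ for Gaussian priors. Second, our instances have dimension $\exp(O(\log^3(1/p)))$, and we do not know whether a dimension polynomial in $1/p$ suffices. Third, we have not optimised the polynomials in Section~\ref{sec:sphere}, and we make no claim about practical performance. It would be useful to find an efficient implementation of step (3) of Transition Mechanism~\ref{mech}.

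\defcitealias{Tilting}{arXiv:2612.35381}
\appendix

\section{Gaussian tail estimates}

Let $\phi$ be the standard normal density, and let $r\ge1$. The Mills ratio bound $Q(r)\ge r\phi(r)/(1+r^2)$ gives
\begin{equation}\label{eq:mills}
Q(r)\ge\frac{\phi(r)}{2r}\ge\frac{\e^{-r^2/2}}{6r}.
\end{equation}
Since $\phi$ is decreasing on $[r,\infty)$, it follows that for $\tau>0$,
\begin{equation}\label{eq:shift}
Q(r+2\tau/r)\ge Q(r)-\frac{2\tau}r\phi(r)\ge(1-4\tau)\,Q(r).
\end{equation}

Let $a,a'$ be unit vectors with $\|a-a'\|\ge\rho$, and let $g$ be a standard Gaussian vector. Then
\begin{equation}\label{eq:overlap}
\Prob\bigl(\ip ga>r,\ \ip g{a'}>r\bigr)\le\e^{-r^2\rho^2/8}\,Q(r).
\end{equation}
Indeed, the event implies $\ip g{a+a'}>2r$, and $\|a+a'\|^2\le4-\rho^2$. So its probability is at most $Q(r+r\rho^2/8)$. Now use $Q(r+s)\le\e^{-rs}Q(r)$ for $s\ge0$.

Finally, for $g\sim\gamma_n$ and $s>n$, Chernoff's bound gives
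\begin{equation}\label{eq:chi}
\Prob(\|g\|^2>s)\le(\e s/n)^{n/2}\,\e^{-s/2}.
\end{equation}

\section{Convex bodies in dimension $k$}

The following is the classical polynomial-time sampling and volume theorem \citep{Dyer}. The logarithmic dependence on $r$ comes from ellipsoidal rounding \citep{GLS}. For the samplers and the volume algorithm, see \citet{LVa,LVb}.

\begin{theorem}\label{thm:blackbox}
Let $D$ be a convex subset of the unit ball $B\subset\R^k$, given by a membership oracle together with a number $r$ and an $r$-interior point. Let $\varepsilon\in(0,1/2)$.
\begin{enumerate}[label=(\alph*)]
\item One can produce a point within total variation distance $\varepsilon$ of the uniform law on $D$, using $\poly(k,\log(1/r),\log(1/\varepsilon))$ queries and arithmetic operations.
\item One can estimate $\lambda(D)$ to relative error $\varepsilon$ with probability at least $1-\varepsilon$, using $\poly(k,\log(1/r),1/\varepsilon)$ queries and arithmetic operations.
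\end{enumerate}
\end{theorem}

We always stop these algorithms at their stated budgets. Our cost bounds therefore also hold on the small events where the interior point is not valid.

\begin{lemma}\label{lem:depth}
If $D\subseteq B$ is convex, then the points of $D$ that are not $r$-interior to $D$ have $\lambda$-measure at most $kr$.
\end{lemma}

\begin{proof}
We may assume that $D$ has non-empty interior. The inner parallel sets of $D$ are convex subsets of $B$. By monotonicity of surface area for convex sets, each has surface area at most $k\operatorname{vol}(B)$. Apply the coarea formula to the distance from $\partial D$, over the range $(0,r)$.
\end{proof}

\end{document}
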